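\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\allowdisplaybreaks

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exm}[thrm]{Example}
\newtheorem{rem}[thrm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\br}{\mathbf r}
\newcommand{\bd}{\mathbf d}
\newcommand{\m}{^{-1}}
\newcommand{\0}{\theta}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\PicS}{PicS}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Twisted partial actions and arbitrary extensions]{Twisted partial actions and arbitrary extensions of inverse semigroups by groups}
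\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20M18; Secondary 20M30, 20M50, 16W22.}
\keywords{Twisted partial action, extension, inverse semigroup, enlargement, partial cohomology}

\begin{abstract}
We show that every inverse semigroup $A$ has an enlargement $\widehat A$, finite whenever $A$ is finite, such that for each group $G$ the extensions of $A$ by $G$ correspond bijectively, up to equivalence, to the twisted partial actions of $G$ on $\widehat A$. This extends to all extensions of all inverse semigroups the description, due to Dokuchaev and Khrypchenko, of the admissible extensions of semilattices of groups. We also classify all the extensions by means of partial cohomology and determine when admissibility is automatic.
\end{abstract}

\maketitle

\section*{Introduction}

Twisted partial actions were introduced by R.~Exel~\cite{E0}, who proved that every separable Fell bundle comes from such an action after a stabilization. A counterpart of this fact for a large class of graded rings was obtained in~\cite{DES}. In semigroup theory the role of a grading is played by an \emph{extension} of an inverse semigroup $A$ by a group $G$, that is, an inverse semigroup $U$ with an epimorphism $j:U\to G$ such that $j\m(1)=A$.

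M.~Dokuchaev and M.~Khrypchenko~\cite{DK2} studied these extensions when $A$ is a semilattice of groups. In that case $j$ factors through an idempotent-separating epimorphism of $U$ onto an $E$-unitary semigroup $S$, and $U$ is called \emph{admissible} if $U\to S$ has an order-preserving transversal. By~\cite[Theorem 6.12]{DK2} an admissible extension is equivalent to a crossed product $A*_\Theta G$ by a twisted partial action. By~\cite[Theorem 9.3]{DK2} twisted partial actions account for those twisted $S$-modules of H.~Lausch~\cite{Lausch} which satisfy Sieben's normality condition. The admissible extensions were then classified by partial cohomology, in~\cite{DK3} for commutative $A$ and in~\cite{DKM} for any semilattice of groups. The remaining extensions are covered by Lausch's theory, but only in terms of factor sets on the auxiliary semigroup $S$. A similar division appears in the recent work~\cite{BCPS} on ample groupoids: an extension with a continuous section is shown to be a crossed product, and the other ones are described in local coordinates.

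Our purpose is to describe \emph{all} the extensions of an \emph{arbitrary} inverse semigroup $A$ by twisted partial actions. Actions on $A$ itself do not suffice (Example~\ref{exm-8}). We construct an enlargement $\widehat A$ of $A$ in the sense of M.~Lawson~\cite{Lawson}, which depends only on $A$, such that for every group $G$ the map
\[
 \Theta\mapsto A\,(\widehat A*_\Theta G)\,A
\]
induces a bijection from the equivalence classes of twisted partial actions of $G$ on $\widehat A$ to the equivalence classes of extensions of $A$ by $G$. This is Theorem~\ref{thrm-main}, the main result of the paper. The semigroup $\widehat A$ is finite if $A$ is finite. Otherwise $|\widehat A|\le 2^{|A|}$, and this bound cannot be lowered for countable $A$, even in the commutative case (Proposition~\ref{prop-sharp}). As a consequence, Sieben's condition disappears from the correspondence with twisted modules (Corollary~\ref{cor-modules}).

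The tools are collected in Sections~\ref{sec-prelim} and~\ref{sec-peq}. They are B.~Steinberg's equivalence bisets~\cite{St}, in the partial form considered by T.~Uchimura~\cite{Uch}, whose isomorphism classes constitute an inverse monoid $\PicS(A)$. The view of a grading as an action by partial equivalences is familiar from Fell bundles and, for groupoids, from~\cite{BM}. In Section~\ref{sec-crossed} we recognize the crossed products among the extensions of any inverse semigroup. Section~\ref{sec-enl} contains two constructions of $\widehat A$. The first one globalizes a partial action of a free group, a device already used to enlarge $F$-inverse semigroups (see~\cite{Lawson,St}). The second one rests on a counting argument and preserves finiteness. The main theorem is deduced in Section~\ref{sec-main}.

In Section~\ref{sec-cohom} we prove that a partial homomorphism $G\to\PicS(A)$ comes from an extension exactly when a class in the third partial cohomology group vanishes, and that its extensions are then classified by the second one (Theorem~\ref{thrm-cohom}). The main results of~\cite{DKM} are the case in which $A$ is a semilattice of groups and the partial homomorphism takes values in a certain submonoid $\varsigma(A)$. The argument follows the pattern known for generalized crossed products of rings~\cite{CG,DR}. Unlike in the admissible case, the obstruction may be non-trivial for commutative $A$. Finally, Theorem~\ref{thrm-F} determines the inverse semigroups $S$ over which order-preserving transversals always exist, and so provides a converse to~\cite[Proposition 3.26]{DK2}.

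\section{Inverse semigroups and twisted partial actions}\label{sec-prelim}

Our reference for inverse semigroups is~\cite{Lawson}. The letters $A$, $B$, $C$ stand for inverse semigroups, $E(A)$ is the semilattice of idempotents of $A$, and $\le$ is the natural partial order. The monoid of partial bijections of a set $\Omega$ is denoted by $\cI(\Omega)$; maps are composed from right to left. If $A$ is a semilattice of groups, then $A_e$ is its group component at $e\in E(A)$.

Ideals are two-sided and non-empty. For ideals $I,J$ of $A$ one has $IJ=I\cap J$, and each ideal of $I$ is an ideal of $A$. We shall repeatedly use that for $s,t\in I$
\begin{align}\label{eq-cancel}
 as=at\ \text{ for all }a\in I\quad\Longrightarrow\quad s=t.
\end{align}
To see this, take $a=ss\m$ and $a=tt\m$, obtaining $s\le t$ and $t\le s$.

A \emph{multiplier} $w$ of $I$ consists of two maps $s\mapsto ws$, $s\mapsto sw$ of $I$ into itself with $w(st)=(ws)t$, $(st)w=s(tw)$ and $s(wt)=(sw)t$. Multipliers form a monoid, leave invariant the ideals contained in $I$ and satisfy $(ws)w'=w(sw')$. If $w$ is invertible, then $(sw)\m=w\m s\m$, so $w$ is determined by $s\mapsto sw$ (see~\cite[Section 5]{DK2}).

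\begin{defn}[\cite{DES,DK2}]\label{defn-tpa}
A \emph{twisted partial action} $\Theta=(\0,w)$ of a group $G$ on $A$ is given by ideals $\cD_x$, isomorphisms $\0_x:\cD_{x\m}\to\cD_x$ and invertible multipliers $w_{x,y}$ of $\cD_x\cD_{xy}$, where $x,y\in G$, subject to
\begin{enumerate}
 \item[(T1)] $\cD_1=A$ and $\0_1=\id_A$;
 \item[(T2)] $\0_x(\cD_{x\m}\cD_y)=\cD_x\cD_{xy}$;
 \item[(T3)] $\0_x\0_y(s)=w_{x,y}\0_{xy}(s)w_{x,y}\m$ for $s\in\cD_{y\m}\cD_{y\m x\m}$;
 \item[(T4)] $w_{1,x}=w_{x,1}=\id_{\cD_x}$;
 \item[(T5)] $\0_x(sw_{y,z})w_{x,yz}=\0_x(s)w_{x,y}w_{xy,z}$ for $s\in\cD_{x\m}\cD_y\cD_{yz}$.
\end{enumerate}
It is \emph{equivalent} to $\Theta'=(\0',w')$ if both have the same ideals $\cD_x$ and there are invertible multipliers $\e_x$ of $\cD_x$ with
\begin{align}
 \0'_x(s)&=\e_x\0_x(s)\e_x\m, && s\in\cD_{x\m},\label{eq-E1}\\
 \0'_x(s)w'_{x,y}\e_{xy}&=\e_x\0_x(s\e_y)w_{x,y}, && s\in\cD_{x\m}\cD_y.\label{eq-E2}
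\end{align}
\end{defn}

\begin{defn}\label{defn-ext}
An \emph{extension of $A$ by $G$} is an inverse semigroup $U\supseteq A$ together with an epimorphism $j:U\to G$ such that $j\m(1)=A$. We write $U_x=j\m(x)$. An \emph{equivalence} of extensions is an isomorphism $U\to U'$ which is the identity on $A$ and maps each $U_x$ onto $U'_x$. The set of equivalence classes is denoted by $\Ext(G,A)$.
\end{defn}

It is enough to ask that $U$ be regular, because its idempotents lie in $A$ and therefore commute. The \emph{crossed product} $A*_\Theta G=\bigsqcup_{x\in G}\cD_x\delta_x$, with the multiplication
\begin{align}\label{eq-cp}
 a\delta_x\cdot b\delta_y=\0_x(\0_x\m(a)b)w_{x,y}\delta_{xy},
\end{align}
is an inverse semigroup by~\cite[Lemma 5.12]{DK2}. Hence it is an extension of $A=A\delta_1$ by $G$.

\section{Partial equivalences}\label{sec-peq}

Up to Lemma~\ref{lem-tensor} the material of this section is essentially contained in~\cite{St,Uch}. We include the short proofs of what we need. An \emph{$(A,B)$-biset} is a set with a left action of $A$ and a right action of $B$ which commute.

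\begin{defn}\label{defn-peq}
A \emph{partial $(A,B)$-equivalence} is a non-empty $(A,B)$-biset $P$ with a left pairing $(p,q)\mapsto pq^*\in A$ and a right pairing $(p,q)\mapsto p^*q\in B$, such that for all $p,q,r\in P$, $a\in A$ and $b\in B$
\begin{enumerate}
 \item[(P1)] $(ap)q^*=a(pq^*)$ and $p^*(qb)=(p^*q)b$;
 \item[(P2)] $(pq^*)\m=qp^*$ and $(p^*q)\m=q^*p$;
 \item[(P3)] $(pb)q^*=p(qb\m)^*$ and $(ap)^*q=p^*(a\m q)$;
 \item[(P4)] $(pq^*)r=p(q^*r)$ and $(pp^*)p=p$.
\end{enumerate}
If $B=A$, we speak of a \emph{partial equivalence of $A$}.
\end{defn}

The axioms are left-right symmetric, so each statement below has a mirror image. They show at once that $pp^*$ and $p^*p$ are idempotents and that
\[
 \br(P)=\{pq^*\mid p,q\in P\},\qquad \bd(P)=\{p^*q\mid p,q\in P\}
\]
are ideals of $A$ and $B$, respectively. The ideals of $A$ and the components $U_x$ of an extension are partial equivalences of $A$, with $pq^*=pq\m$ and $p^*q=p\m q$.

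\begin{lem}\label{lem-basic}
Let $P$ be a partial $(A,B)$-equivalence and $p,q\in P$.
\begin{enumerate}
 \item $pp^*$ is the least $e\in E(A)$ with $ep=p$, and $pq^*$ is the greatest $a\in A$ such that $a(qq^*)=a$ and $aq\in E(A)p$.
 \item If $pp^*=qq^*=pq^*$, then $p=q$.
 \item $E(A)p=pE(B)$ and $pB=(pp^*)P$. The map $b\mapsto pb$ is an isomorphism of right $B$-sets $(p^*p)B\to pB$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $ep=p$, then $e(pp^*)=pp^*$. For $a=pq^*$ we have $a(qq^*)=p((qq^*)q)^*=a$ and
\begin{align}\label{eq-aq}
 aa\m p=(pq^*)q(p^*p)=p(q^*q)(p^*p)=p(q^*q)=aq.
\end{align}
On the other hand, if $a'(qq^*)=a'$ and $a'q=ep$ with $e\in E(A)$, then $a'=(a'q)q^*=e(pq^*)\le pq^*$.

(ii) In this case the two ends of~\eqref{eq-aq} are $p$ and $q$.

(iii) For $e\in E(A)$ one has $ep=(pp^*)(ep)=p(p^*(ep))$, and $p^*(ep)=(ep)^*(ep)$ is an idempotent. With the mirror statement this gives the first equality. The second one follows from (P4). The inverse of $b\mapsto pb$ is $q\mapsto p^*q$.
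\end{proof}

By a \emph{morphism} of partial equivalences we mean an injective map of bisets.

\begin{cor}\label{cor-morph}
An injective map of left $A$-sets between partial equivalences preserves the left pairing. A map of bisets $\f:P\to Q$ is a morphism if and only if it preserves the left pairing. In this case it preserves both pairings, and $\f(P)=\br(P)Q$.
\end{cor}
\noindent Indeed, only the last equality is not covered by (i) and (ii) of Lemma~\ref{lem-basic}. It follows from $\f(p)=(pp^*)\f(p)$ and $(pp'^*)q=\f(p)(\f(p')^*q)\in\f(P)$.\\

The set of symbols $P^*=\{p^*\mid p\in P\}$ is a partial $(B,A)$-equivalence, in which $bp^*a=(a\m pb\m)^*$ and the two pairings are interchanged. Given a right $B$-set $P$ and a left $B$-set $Q$, we denote by $P\ot Q$ the quotient of $P\times Q$ by the equivalence generated by $(pb,q)\sim(p,bq)$. This operation is associative on bisets, up to the obvious isomorphism.

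\begin{lem}\label{lem-tensor}
If $P$ is a partial $(A,B)$-equivalence and $Q$ is a partial $(B,C)$-equivalence, then $P\ot Q$ is a partial $(A,C)$-equivalence under
\[
 (p\ot q)(p'\ot q')^*=(p(qq'^*))p'^*,\qquad (p\ot q)^*(p'\ot q')=q^*((p^*p')q').
\]
For ideals $I$ of $A$ and $J$ of $B$, the actions and the pairings induce isomorphisms
\begin{align}\label{eq-isos}
 I\ot P\cong IP,\quad P\ot J\cong PJ,\quad P\ot P^*\cong\br(P),\quad P^*\ot P\cong\bd(P).
\end{align}
\end{lem}
\begin{proof}
By (P1)--(P3) for $P$ and $Q$, the pairings are well defined and satisfy (P1)--(P3). Moreover,
\begin{align*}
 \bigl((p\ot q)(p'\ot q')^*\bigr)(p''\ot q'')&=p(qq'^*)(p'^*p'')\ot q''\\
 &=p\ot q\bigl(q'^*((p'^*p'')q'')\bigr),
\end{align*}
which is the first part of (P4). If the three tensors coincide, the middle term is $p(p^*p)(qq^*)\ot q=p\ot q$. The maps in~\eqref{eq-isos} are surjective maps of bisets which preserve the pairings, so Corollary~\ref{cor-morph} applies.
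\end{proof}

In particular, a tensor product of morphisms is a morphism.

\begin{prop}\label{prop-PicS}
The isomorphism classes of partial equivalences of $A$ form an inverse monoid $\PicS(A)$ under $[P][Q]=[P\ot Q]$, with $[P]\m=[P^*]$. One has $[P]\le[Q]$ if and only if there is a morphism $P\to Q$. If $A$ is finite, then so is $\PicS(A)$; otherwise $|\PicS(A)|\le 2^{|A|}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem-basic}(iii) the set $pA$ depends only on $pp^*$. Hence $|P|\le|A|^2$, which gives the bounds. By~\eqref{eq-isos} the class $[A]$ is the identity, $[P][P^*][P]=[P]$, and the elements $[P][P^*]=[\br(P)]$ commute with each other. As $P^{**}=P$, the monoid is inverse~\cite[Theorem 5.1.1]{Howie}. Finally, $[P]\le[Q]$ means that $P\cong\br(P)Q$, and it remains to use Corollary~\ref{cor-morph}.
\end{proof}

\section{Extensions which are crossed products}\label{sec-crossed}

An isomorphism $\0:J\to I$ between ideals of $A$ gives a partial equivalence $P_\0=\{a\delta\mid a\in I\}$ of $A$ with $\br(P_\0)=I$ and $\bd(P_\0)=J$. Namely, for $a,b\in I$ and $c\in A$ we put
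\begin{align*}
 c(a\delta)&=ca\delta, & (a\delta)c&=\0(\0\m(a)c)\delta,\\
 (a\delta)(b\delta)^*&=ab\m, & (a\delta)^*(b\delta)&=\0\m(a\m b).
\end{align*}
Let $\varsigma(A)\subseteq\PicS(A)$ be the set of the classes $[P_\0]$. Items (i) and (ii) below identify it with the monoid denoted in the same way in~\cite{DKM}.

\begin{lem}\label{lem-Ptheta}
\leavevmode
\begin{enumerate}
 \item The map $a\delta\ot b\delta\mapsto\0(\0\m(a)b)\delta$ is an isomorphism $P_\0\ot P_{\0'}\to P_{\0\0'}$.
 \item If $P_{\0'}\cong P_\0$, then $\0$ and $\0'$ have the same domain $J$ and the same range $I$. For $\0,\0':J\to I$ the isomorphisms $P_{\0'}\to P_\0$ are exactly the maps $a\delta\mapsto a\e\delta$, where $\e$ is an invertible multiplier of $I$ with $\0'(s)=\e\0(s)\e\m$ for all $s\in J$.
 \item $[P]\in\varsigma(A)$ if and only if $P$ is isomorphic to an ideal of $A$ as a left $A$-set. The same is true with ``right'' in place of ``left''.
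\end{enumerate}
\end{lem}
\begin{proof}
(i) The map reads $\0(s)\delta\ot b\delta\mapsto\0(sb)\delta$. In this form it is seen to be a well-defined surjective map of bisets. It preserves the left pairing, whose value on $\0(s)\delta\ot b\delta$ and $\0(s')\delta\ot b'\delta$ is $\0(sb(s'b')\m)$.

Before going on, note that a map $\f$ from $P$ to a right $A$-set which commutes with the action of $\bd(P)$ commutes with that of $A$. For if $f=p^*p$, then
\begin{align}\label{eq-linear}
 \f(pc)=\f(p\cdot fc)=\f(p)fc=\f(pf)c=\f(p)c.
\end{align}

(ii) The first assertion holds because isomorphisms preserve the pairings. Let $R$ be an automorphism of the left $A$-set $I$. By Corollary~\ref{cor-morph} it satisfies $R(a)R(b)\m=ab\m$. Put $L(a)=(R\m(a\m))\m$. Then $L$ is bijective, $L(ab)=L(a)b$ and $aL(b)=R(a)b$, so $\e a=L(a)$ and $a\e=R(a)$ define an invertible multiplier. Conversely, each invertible multiplier $\e$ of $I$ gives an automorphism $a\mapsto a\e$ of the left $A$-set $I$. The map $a\delta\mapsto a\e\delta$ commutes with $s\in J$ on the right if and only if $a\0'(s)\e=a\e\0(s)$ for all $a\in I$. Now apply~\eqref{eq-cancel} and~\eqref{eq-linear}.

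(iii) The biset $P_\0$ is isomorphic to $I$ as a left $A$-set, and to $J$ as a right one. Conversely, let $P=I\delta$ as a left $A$-set, and put $J=\bd(P)$. Then $(a\delta)(b\delta)^*=ab\m$ by Corollary~\ref{cor-morph}. If $c=(a\delta)^*(b\delta)$, then (P4) gives $(s\delta)c=sa\m b\delta$ for all $s\in I$. Thus for each $c\in J$ there is $\0(c)\in I$, unique by~\eqref{eq-cancel}, such that $(s\delta)c=s\0(c)\delta$ for all $s\in I$, and $\0:J\to I$ is a surjective homomorphism. If $\0(c)=\0(c')$, then $qc=qc'$ for all $q\in P$. Hence $dc=dc'$ for all $d\in J$, and $c=c'$. So $\0$ is an isomorphism, and $P=P_\0$ by~\eqref{eq-linear}. For the right-hand version apply this to $P^*$ and note that $\varsigma(A)$ is closed under inversion by (i).
\end{proof}

\begin{thrm}\label{thrm-crossed}
An extension $U$ of an inverse semigroup $A$ by a group $G$ is equivalent to a crossed product $A*_\Theta G$ if and only if $[U_x]\in\varsigma(A)$ for all $x\in G$. The extensions $A*_\Theta G$ and $A*_{\Theta'}G$ are equivalent if and only if $\Theta$ and $\Theta'$ are equivalent.
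\end{thrm}
\begin{proof}
By~\eqref{eq-cp} the component $\cD_x\delta_x$ of $A*_\Theta G$ is the biset $P_{\0_x}$.

Conversely, suppose that all $[U_x]$ belong to $\varsigma(A)$, and set $\cD_x=\br(U_x)=U_xU_{x\m}$, so that $\bd(U_x)=\cD_{x\m}$. Identify $U_x$ with $P_{\0_x}=\cD_x\delta_x$ for some $\0_x:\cD_{x\m}\to\cD_x$, taking $\0_1=\id_A$ and $a\delta_1=a$. This gives (T1). The multiplication of $U$ induces a map $U_x\ot U_y\to U_{xy}$ which preserves the pairings, hence an isomorphism onto $U_xU_y$. Since
\[
 U_xU_y\subseteq\cD_xU_{xy}=U_xU_{x\m}U_{xy}\subseteq U_xU_y,
\]
we have $U_xU_y=\cD_x\cD_{xy}\delta_{xy}=P_\eta$, where $\eta$ is a restriction of $\0_{xy}$. The domain of $\eta$ is $\bd(U_xU_y)=\br(U_{y\m}U_{x\m})=\cD_{y\m}\cD_{y\m x\m}$. Items (i) and (ii) of Lemma~\ref{lem-Ptheta} now yield (T2), together with unique invertible multipliers $w_{x,y}$ for which (T3) and~\eqref{eq-cp} hold. Property (T4) follows from the uniqueness.

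For (T5) take $s\in\cD_{x\m}\cD_y\cD_{yz}$, and put $e=s\m s$ and $f=\0_y\m(e)\in\cD_{y\m}\cD_z$. Then
\[
 \0_x(s)\delta_x\cdot(e\delta_y\cdot f\delta_z)=\0_x(s)\delta_x\cdot ew_{y,z}\delta_{yz}=\0_x(sw_{y,z})w_{x,yz}\delta_{xyz}.
\]
The element $u=\0_x(s)\delta_x\cdot e\delta_y=\0_x(s)w_{x,y}\delta_{xy}$ satisfies $uf=u$, because $(e\delta_y)f=e\delta_y$. Therefore $u\cdot f\delta_z=\0_x(s)w_{x,y}w_{xy,z}\delta_{xyz}$, and (T5) follows from the associativity of $U$. Thus $U=A*_\Theta G$.

An equivalence $A*_{\Theta'}G\to A*_\Theta G$ restricts to isomorphisms $P_{\0'_x}\to P_{\0_x}$. By Lemma~\ref{lem-Ptheta}(ii) the families of such isomorphisms are the maps $\f(a\delta_x)=a\e_x\delta_x$ with $\e_x$ as in~\eqref{eq-E1}. For $s\in\cD_{x\m}$ and $b\in\cD_y$ we have
\begin{align*}
 \f(\0'_x(s)\delta_x\cdot b\delta_y)&=\0'_x(sb)w'_{x,y}\e_{xy}\delta_{xy},\\
 \f(\0'_x(s)\delta_x)\f(b\delta_y)&=\e_x\0_x(s)\delta_x\cdot b\e_y\delta_y=\e_x\0_x(sb\e_y)w_{x,y}\delta_{xy}.
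\end{align*}
So $\f$ is a homomorphism if and only if~\eqref{eq-E2} holds. Finally, \eqref{eq-E2} with $x=y=1$ forces $\e_1=\id_A$, so that $\f$ is then the identity on $A$.
\end{proof}

The condition of Theorem~\ref{thrm-crossed} fails already for very small semigroups.

\begin{exm}\label{exm-8}
Let $U$ be the semilattice of groups with two incomparable components $\langle a\rangle$ and $\langle b\rangle$ of order $2$, embedded in the obvious way into the least component $\langle a\rangle\times\langle b\rangle$. Sending $a$ and $b$ to the generator $x$ of the group $C_2$ of order $2$, we make $U$ an extension of a commutative semigroup $A$ of order $4$. In a crossed product with commutative $A$, any two elements $e\delta_x$ and $f\delta_x$ with $e,f\in E(\cD_x)$ have the common lower bound $ef\delta_x$. The elements $a$ and $b$ would be of this form, since the two upper components of $A$ are trivial. As they have no common lower bound, $U$ is not a crossed product.
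\end{exm}

\section{Enlargements}\label{sec-enl}

An inverse semigroup $B$ is an \emph{enlargement}~\cite{Lawson} of its inverse subsemigroup $A$ if $ABA=A$ and $BAB=B$. Then $BA$ is a partial $(B,A)$-equivalence and $AB$ is a partial $(A,B)$-equivalence, the pairings being $pq\m$ and $p\m q$. Hence a partial equivalence $P$ of $A$ gives the partial equivalence
\[
 P^B=BA\ot P\ot AB
\]
of $B$. In the opposite direction, if $Q$ is a partial equivalence of $B$, then $AQA$ is a partial equivalence of $A$, because its pairings take values in $ABA$.

\begin{lem}\label{lem-morita}
Let $B$ be an enlargement of $A$. Then $AP^BA\cong P$ and $(AQA)^B\cong Q$ for all $P$ and $Q$ as above. For every group $G$ the map $V\mapsto AVA$ induces a bijection $\Ext(G,B)\to\Ext(G,A)$.
\end{lem}
\begin{proof}
Consider the maps of bisets
\begin{align}\label{eq-nat}
 P\cong A\ot P\ot A\to AP^BA,\qquad (AQA)^B\to Q,\quad \xi\ot q\ot\eta\mapsto\xi q\eta,
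\end{align}
where the first one is induced by the inclusions of $A$ into $BA$ and $AB$. Both preserve the pairings. The first is onto since $ABA=A$, and the second since $Q=BQB=BA\cdot AQA\cdot AB$. So they are isomorphisms.

If $V$ is an extension of $B$ by $G$, then $AVA$ is an inverse subsemigroup with the non-empty components $AV_xA$, and $AV_1A=A$. Conversely, given an extension $U$ of $A$, define an associative product on $U^B=\bigsqcup_{x\in G}U_x^B$ by
\[
 (\xi\ot u\ot\eta)(\xi'\ot u'\ot\eta')=\xi\ot u(\eta\xi')u'\ot\eta'.
\]
This makes sense, as $\eta\xi'\in A$. The second map in~\eqref{eq-nat} identifies the semigroup $U_1^B$ with $B$. Each $v\in U^B$ can be written as $\xi\ot u\ot\eta$ with $u=\xi\m\xi u\eta\eta\m$, and then $v(\eta\m\ot u\m\ot\xi\m)v=v$. Thus $U^B$ is an extension of $B$ by $G$. Both constructions respect equivalence. Applied componentwise, the maps~\eqref{eq-nat} are multiplicative, so they give equivalences $U\to AU^BA$ and $(AVA)^B\to V$.
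\end{proof}

\begin{defn}\label{defn-stab}
A \emph{stabilization} of $A$ is an enlargement $B$ of $A$ such that $\PicS(B)=\varsigma(B)$.
\end{defn}

To construct a stabilization, we first place all the partial equivalences of $A$ into one extension.

\begin{lem}\label{lem-free}
For any family $\{P_t\}_{t\in T}$ of partial equivalences of $A$ there is an extension $W$ of $A$ by the free group $F$ on $T$, such that $W_t=P_t$ for all $t\in T$.
\end{lem}
\begin{proof}
Put $P_{t\m}=P_t^*$. For a word $v=y_1\dots y_n$ over $T\cup T\m$, not necessarily reduced, let $P_v=P_{y_1}\ot\dots\ot P_{y_n}$, and let $P_v=A$ for the empty word. The disjoint union of the $P_v$ is a semigroup under $\ot$, where $A\ot P$ and $P\ot A$ are identified with $P$.

Each occurrence of $yy\m$ in a word defines a \emph{contraction} $P_{vyy\m v'}\to P_{vv'}$, which replaces $p\ot q^*\in P_y\ot P_y^*$ by $pq^*\in A$. Contractions at disjoint occurrences commute, and the two contractions at a subword $yy\m y$ coincide by (P4). Since contractions shorten words, induction on the length shows that all maximal sequences of contractions take a given element to the same element of
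\[
 W=\bigsqcup_{v\text{ reduced}}P_v.
\]
A contraction of a factor is also a contraction of the product. Hence $\ot$, followed by a maximal sequence of contractions, is an associative operation on $W$, and the obvious map $W\to F$ is an epimorphism. By Lemma~\ref{lem-tensor} the product of $p=p_1\ot\dots\ot p_n$ and $p_n^*\ot\dots\ot p_1^*$ in $W$ is $pp^*$. As $(pp^*)p=p$, the semigroup $W$ is regular.
\end{proof}

\begin{cor}\label{cor-A-itself}
The following are equivalent: $A$ is a stabilization of itself; every extension of $A$ by a group is equivalent to a crossed product; every extension of $A$ by $\mathbb Z$ is equivalent to a crossed product.
\end{cor}
\noindent This follows from Theorem~\ref{thrm-crossed} and Lemma~\ref{lem-free} with $|T|=1$.

\begin{prop}\label{prop-stab}
Every inverse semigroup $A$ has a stabilization $B$. If $A$ is infinite, one can choose $B$ with $|B|\le 2^{|A|}$.
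\end{prop}
\begin{proof}
Let $W$ be given by Lemma~\ref{lem-free} for $T=\PicS(A)$ and representatives $P_t\in t$. By the Wagner--Preston theorem we may assume that $W\subseteq\cI(\Omega)$ for a set $\Omega$. Choose $u_t\in W_t$ and put $u_{t\m}=u_t\m$, the inverse $t\m$ being taken in $F$. Define $\gamma(1)=\id_\Omega$ and $\gamma(g)=u_{y_1}\dots u_{y_n}\in W_g$ for a non-empty reduced word $g=y_1\dots y_n$. Then $\gamma(g\m)=\gamma(g)\m$ and $\gamma(g)\gamma(h)\le\gamma(gh)$, that is, $\gamma$ is a partial action of $F$ on the set $\Omega$. Such an action is globalizable~\cite{Abadie,KL}: there is an $F$-set $Y\supseteq\Omega$ in which $\gamma(g)$ is the restriction of $g$ to $\Omega\cap g\m\Omega$ for all $g\in F$.

Embed $W$ and $F$ into the inverse monoid $\cI(Y)\times F$, sending $u\in W_g$ to $(u,g)$ and $g\in F$ to $(g,g)$. For $u,v\in W$ and $g\ne 1$ we have
\[
 ugv=u\gamma(g)v\in W,
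\]
since the domain of $u$ and the range of $v$ lie in $\Omega$. Hence $V=FWF$ is an inverse subsemigroup with $WVW\subseteq W$. Let $V_1$ consist of the elements of $V$ whose second coordinate is $1$. Then $AV_1A=A$. Consequently the ideal
\[
 B=V_1AV_1
\]
of $V_1$ contains $A$ and satisfies $ABA=A$ and $BAB=B$. If $A$ is infinite, then $|F|,|W|\le 2^{|A|}$ by Proposition~\ref{prop-PicS} and its proof, so $|B|\le 2^{|A|}$.

Fix $t\in T$. Conjugation by $t$ is an automorphism of $V_1$, so it restricts to an isomorphism $\0$ from the ideal $B\cap t\m Bt$ of $B$ onto the ideal $I=B\cap tBt\m$. The $(B,B)$-biset $It\subseteq V$ is isomorphic to $P_\0$ by means of $at\mapsto a\delta$. We claim that
\begin{align}\label{eq-corner}
 A(It)A=W_t.
\end{align}
The left-hand side lies in $WVW\subseteq W$ and has the second coordinate $t$, so it is contained in $W_t$. Conversely, if $u\in W_t$, then
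\[
 ut\m=(uu\m)(ut\m)\in AV_1\subseteq B,\qquad t\m(ut\m)t=(t\m u)(u\m u)\in V_1A\subseteq B.
\]
Thus $u\in It$, and $u=(uu\m)u(u\m u)\in A(It)A$.

Now let $Q$ be any partial equivalence of $B$. Take $t=[AQA]$ and the corresponding $\0$. By~\eqref{eq-corner} we have $AQA\cong AP_\0A$, whence $Q\cong P_\0$ by Lemma~\ref{lem-morita}.
\end{proof}

This construction gives no control over finiteness. For finite $A$ we replace the free group by the following counting argument.

\begin{lem}\label{lem-count}
Let $T$ be a finite inverse monoid. There is a finite family $(t_\lambda)_{\lambda\in\Lambda}$ in $T$, one of whose members is $1$, such that for each $t\in T$ the families $(t_\lambda t)_{\lambda\in\Lambda}$ and $(t_\lambda t\m t)_{\lambda\in\Lambda}$ differ by a permutation of $\Lambda$.
\end{lem}
\begin{proof}
Let $h(r)$ be the number of elements $s\le r$. It equals the number of idempotents $e\le rr\m$, so it depends only on $rr\m$ and does not exceed $h(1)$. Put $N(r)=|T|^{h(1)-h(r)}$, and define $n(r)$ by downward recursion from
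\[
 n(r)=N(r)-\sum_{s>r}n(s).
\]
The sum has fewer than $|T|$ terms, and $N(s)\le N(r)/|T|$ for $s>r$. By induction $1\le n(r)\le N(r)$. Take a family $(t_\lambda)$ in which every $r$ occurs $n(r)$ times. Then $t_\lambda\ge r$ for exactly $N(r)$ indices $\lambda$.

Fix $r,t\in T$ and count the $\lambda$ with $t_\lambda t\ge r$. There are none unless $r\m r\le t\m t$. If $r\m r\le t\m t$, then $t_\lambda t\ge r$ is equivalent to $t_\lambda\ge rt\m$, and $(rt\m)(rt\m)\m=rr\m$. So there are $N(rt\m)=N(r)$ such indices. In either case the answer is unchanged when $t$ is replaced by $t\m t$. Thus, for every $r$, the two families have equally many members $\ge r$. By downward induction they have equally many members equal to $r$.
\end{proof}

\begin{prop}\label{prop-finite}
Every finite inverse semigroup $A$ has a finite stabilization.
\end{prop}
\begin{proof}
Let $o$ be the least idempotent of $A$. If $p$ is an element of a partial equivalence $P$, then $op\in pE(A)$ and $po\in E(A)p$ by Lemma~\ref{lem-basic}(iii), whence $po=opo=op$. In particular, $K=oA$ is an ideal of $A$. Any $b\in oP$ satisfies $bb^*=b^*b=o$, so by the same lemma $k\mapsto bk$ is an isomorphism of right $A$-sets $K\to oP$.

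Consider the pairs $(P,b)$ with $b\in oP$, up to isomorphisms which preserve the distinguished element. Exactly as in Proposition~\ref{prop-PicS}, they form a finite inverse monoid $T$ under $(P,b)(P',b')=(P\ot P',b\ot b')$. Its identity is $(A,o)$, and $t=(P,b)$ has $t\m=(P^*,b^*)$ and $t\m t=(\bd(P),o)$.

For a finite family $\mathbf t=(t_\lambda)$ in $T$, where $t_\lambda=(P_\lambda,b_\lambda)$, let $X(\mathbf t)$ be the right $A$-set obtained from $\bigsqcup_\lambda P_\lambda$ by identifying $b_\lambda k$ with $b_\mu k$ for all $\lambda,\mu$ and $k\in K$. Thus the $P_\lambda$ are glued along a common copy of $K$. Given $t=(P,b)$, the set $X(\mathbf t)\ot P$ is obtained from $\bigsqcup_\lambda P_\lambda\ot P$ by identifying $b_\lambda\ot kp$ with $b_\mu\ot kp$ for $k\in K$ and $p\in P$. Here $kp$ runs over $oP=bK$, so that
\[
 X(\mathbf t)\ot P\cong X(\mathbf tt),\quad\text{where }\mathbf tt=(t_\lambda t).
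\]
Choose $\mathbf t$ as in Lemma~\ref{lem-count} and put $X=X(\mathbf t)$. Then $X(\mathbf tt)\cong X(\mathbf tt\m t)$ for all $t$, and therefore
\begin{align}\label{eq-absorb}
 X\ot P\cong X\ot\bd(P)
\end{align}
as right $A$-sets, for every partial equivalence $P$ of $A$. Since $(A,o)$ is a member of $\mathbf t$, we may regard $A$ as a subset of $X$.

Call the subsets $pA$, $p\in X$, \emph{cyclic}. By Lemma~\ref{lem-basic}(iii) each of them is isomorphic to some $eA$ with $e\in E(A)$. The intersection of two cyclic subsets is cyclic. Indeed, for $p,q\in P_\lambda$ we have
\[
 pA\cap qA=(pp^*)(qq^*)P_\lambda=((pp^*)q)A,
\]
while for $p\in P_\lambda$ and $q\in P_\mu$ with $\lambda\ne\mu$ the intersection is the common copy of $K$. Hence the isomorphisms of right $A$-sets between cyclic subsets form a finite inverse subsemigroup $B$ of $\cI(X)$.

An isomorphism $\f:eA\to fA$ is the left multiplication by $a=\f(e)$, and $a\m a=e$ because $\f$ is injective. So the Wagner--Preston representation identifies $A$ with the set of those $\f\in B$ whose domain and range lie in $A$. It follows that $ABA=A$. If $\f\in B$ and $\chi$ is an isomorphism of some $eA$ onto the domain of $\f$, then $\f=(\f\chi)e\chi\m$. Thus $BAB=B$. Furthermore, $BA$ consists of the $\f\in B$ with a domain of the form $eA$, and $\f\mapsto\f(e)$ is an isomorphism of right $A$-sets $BA\to X$. Its inverse sends $p$ to the map $(p^*p)A\to pA$ of Lemma~\ref{lem-basic}(iii).

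Finally, let $Q$ be a partial equivalence of $B$, and put $P=AQA$ and $J=\bd(P)$. Note that $A(BJB)A=J$. By Lemma~\ref{lem-morita} and~\eqref{eq-absorb} we have isomorphisms of right $B$-sets
\[
 Q\cong X\ot P\ot AB\cong X\ot J\ot AB\cong BJB.
\]
So $[Q]\in\varsigma(B)$ by Lemma~\ref{lem-Ptheta}(iii).
\end{proof}

\section{The correspondence between extensions and twisted partial actions}\label{sec-main}

\begin{thrm}\label{thrm-main}
Every inverse semigroup $A$ has an enlargement $\widehat A$ such that, for every group $G$, the map
\[
 \Theta\mapsto A\,(\widehat A*_\Theta G)\,A
\]
induces a one-to-one correspondence between the equivalence classes of twisted partial actions of $G$ on $\widehat A$ and the equivalence classes of all extensions of $A$ by $G$. One can choose $\widehat A$ finite if $A$ is finite, and of cardinality at most $2^{|A|}$ otherwise.
\end{thrm}
\begin{proof}
Let $\widehat A$ be a stabilization given by Proposition~\ref{prop-stab} or~\ref{prop-finite}. Since $\PicS(\widehat A)=\varsigma(\widehat A)$, Theorem~\ref{thrm-crossed} says that $\Theta\mapsto\widehat A*_\Theta G$ induces a bijection from the classes of twisted partial actions onto $\Ext(G,\widehat A)$. It remains to compose it with the bijection of Lemma~\ref{lem-morita}.
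\end{proof}

For the next statement we use the terminology of~\cite[Section 3]{DK2}. Given a semilattice of groups $A$, by a \emph{twisted module structure over $G$} we mean a triple $(S,\kappa,\Lambda)$, where $S$ is an $E$-unitary inverse semigroup, $\kappa:S\to G$ is an epimorphism whose kernel is the minimum group congruence, and $\Lambda=(\alpha,\lambda,f)$ is any twisted $S$-module structure on $A$. Two triples are \emph{equivalent} if there is an isomorphism $\nu:S\to S'$ such that $\kappa=\kappa'\circ\nu$ and $\Lambda$ is equivalent to $\Lambda'\circ\nu$.

\begin{cor}\label{cor-modules}
Let $A$ be a semilattice of groups. Up to equivalence, the twisted module structures over $G$ on $A$, Sieben or not, are in a one-to-one correspondence with the twisted partial actions of $G$ on $\widehat A$.
\end{cor}
\begin{proof}
We check that $(S,\kappa,\Lambda)\mapsto A*_\Lambda S$ induces a bijection onto $\Ext(G,A)$. Every extension arises in this way by~\cite[Proposition 4.5 and Remark 3.18]{DK2}. In view of~\cite[Proposition 4.6]{DK2} it remains to see that $A*_\Lambda S$ and $A*_{\Lambda'}S$ are equivalent extensions of $A$ by $S$ exactly when $\Lambda$ and $\Lambda'$ are equivalent.

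If $g:S\to A$ determines an equivalence of $\Lambda$ and $\Lambda'$, then $a\delta_s\mapsto ag(s)\delta_s$ is an equivalence $A*_{\Lambda'}S\to A*_\Lambda S$. The converse follows from~\cite[Proposition 3.10 and Lemma 3.14]{DK2}, once we know that $\Lambda$ is induced by a transversal of $A*_\Lambda S\to S$. By~\cite[Proposition 3.19]{DK2} the natural transversal induces a structure $(\alpha,\tilde\lambda,f)$ with $\tilde\lambda_s(a)=\lambda_s(a)c$ for $a\in A_{\alpha(e)}$, where $c\in A_{\alpha(ses\m)}$ depends only on $s$ and $e$. Taking $a=\alpha(e)$ we get $c=\alpha(ses\m)$, so $\tilde\lambda=\lambda$.
\end{proof}

\begin{rem}\label{rem-necessary}
In Theorem~\ref{thrm-main} one can neither stay within semilattices of groups nor dispense with the twisting.
\end{rem}
\noindent For if the idempotents of $A$ are central in an enlargement $B$, then $B=BAB\subseteq ABA=A$. This is the case when $B$ is a semilattice of groups, so Example~\ref{exm-8} proves the first claim. It is also the case when $A$ is a group, since the identity of $A$ is then the least idempotent of $B$. So any non-split extension of groups proves the second claim.

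\begin{prop}\label{prop-sharp}
There is a countable commutative inverse monoid $A$ with the following property. If $B$ is an enlargement of $A$ and every extension of $A$ by $C_2$ is equivalent to some $A(B*_\Theta C_2)A$, then $|B|\ge 2^{\aleph_0}$.
\end{prop}
\begin{proof}
Let $\mathbb N=\{0,1,\dots\}$ and $L_n=\{n,n+1,n+3\}$ for $n\in\mathbb N$. Distinct sets $L_n$ share at most one point, so $\mathbb N$, the $L_n$, the singletons and $\emptyset$ form a semilattice $E$ under intersection. Let $A$ be the semilattice of groups over $E$ in which $A_{\{n\}}=\{\pm1\}$ and the other components are trivial. Denote by $e_n$ the only element of $A_{L_n}$.

Write $C_2=\{1,x\}$. For $N\subseteq\mathbb N\setminus\{0\}$ let $U^N$ be the semilattice of groups over $E$ with the trivial component at $\mathbb N$ and the component $A_e\times C_2$ at each $e\ne\mathbb N$. The structure maps into the component at $\emptyset$ are the projections to $C_2$. The structure map from $L_n$ to $\{k\}\subset L_n$ sends the generator $p_n=(e_n,x)$ to $(-1,x)$ if $k=n\in N$, and to $(1,x)$ otherwise. Then $U^N$ is an extension of $A$ by $C_2$. Since $L_{n-1}\cap L_n=\{n\}$, we have
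\begin{align}\label{eq-N}
 n\in N\iff p_{n-1}\m p_n=-1\in A_{\{n\}}.
\end{align}

Identify $U^N$ with some $A(B*_\Theta C_2)A$ and write $p_n=\0_x(b_n)\delta_x$, where $b_n\in B$. The right pairing of $P_{\0_x}$ gives $b_n\m b_k=p_n\m p_k\in A_{L_n\cap L_k}$ for all $n,k$. By~\eqref{eq-N} the sequence $(b_n)$ determines $N$. We show that $b_0$ and $b_1$ already do so, which implies $|B|^2\ge 2^{\aleph_0}$.

Let $(b'_n)$ be the sequence chosen for $N'$, and suppose that $b_k=b'_k$ for $k=n-2,n-1$. The element $c=b_n\m b'_n$ belongs to $e_nBe_n=e_nA$. For these two values of $k$,
\[
 c\ge b_n\m b_kb_k\m b'_n=(b_n\m b_k)\bigl((b'_k)\m b'_n\bigr)\in A_{L_n\cap L_k}.
\]
As $L_n\cap L_{n-1}=\{n\}$ and $L_n\cap L_{n-2}=\{n+1\}$, the component containing $c$ is indexed by a subset of $L_n$ with at least two points. Hence $c=e_n=b_n\m b_n=(b'_n)\m b'_n$, which gives $b_n=b'_n$. Induction completes the proof.
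\end{proof}

\section{Abstract kernels and partial cohomology}\label{sec-cohom}

\begin{defn}\label{defn-kernel}
An \emph{abstract kernel} is a unital partial homomorphism $\psi:G\to\PicS(A)$, that is, a map with $\psi(1)=1$, $\psi(x\m)=\psi(x)\m$ and $\psi(x)\psi(y)\le\psi(xy)$.
\end{defn}

By Proposition~\ref{prop-PicS} an extension $U$ has the abstract kernel $x\mapsto[U_x]$, which depends only on the class of $U$. We say that $U$ \emph{realizes} this kernel. The kernels of~\cite{DKM} are those with values in $\varsigma(A)$.

Fix an abstract kernel $\psi$ and representatives $P_x\in\psi(x)$ with $P_1=A$. Put $\cD_x=\br(P_x)$. From
\[
 \psi(x)\psi(y)\le[\cD_x]\psi(xy)=\psi(x)\psi(x\m)\psi(xy)\le\psi(x)\psi(y)
\]
we get $\psi(x)\psi(y)=[\cD_x]\psi(xy)$, and by induction
\begin{align}\label{eq-range}
 \br(P_{x_1}\ot\dots\ot P_{x_n})=\cD_{x_1}\cD_{x_1x_2}\dots\cD_{x_1\dots x_n}.
\end{align}

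For an ideal $I$ let $Z(I)$ be the abelian group of invertible multipliers $\zeta$ of $I$ such that $\zeta a=a\zeta$ for all $a\in I$. By Lemma~\ref{lem-Ptheta}(ii) it is the automorphism group of the biset $I$. Multiplying elements of $Z(I)$ and $Z(J)$ after restriction to $IJ$, we turn $\cZ=\bigsqcup_IZ(I)$ into a commutative inverse monoid, whose idempotents are the identities $1_I\in Z(I)$. By~\eqref{eq-isos} each $\zeta\in Z(I)$ induces an automorphism $\zeta(ap)=(\zeta a)p$ of $IP$ and an automorphism $(pa)\zeta=p(a\zeta)$ of $PI$, where $a\in I$. These commute with all maps of bisets.

\begin{lem}\label{lem-aut}
If $\f,\f':P\to Q$ are morphisms of partial equivalences of $A$, then there is a unique $\zeta\in Z(\br(P))$ such that $\f'(p)=\zeta\f(p)$ for all $p\in P$.
\end{lem}
\begin{proof}
The images of $\f$ and $\f'$ coincide by Corollary~\ref{cor-morph}, so we may assume that $\f=\id_P$ and $\f'$ is an automorphism of $P$. The automorphism $\f'\ot\id$ of $P\ot P^*\cong\br(P)$ is an element $\zeta$ with $\zeta(pq^*)=\f'(p)q^*$. Then
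\[
 \zeta p=(\zeta(pp^*))p=\f'(p)(p^*p)=\f'(p).
\]
Uniqueness follows from $\zeta(pq^*)=(\zeta p)q^*$.
\end{proof}

In particular, for $\zeta\in Z(I)$ there is a unique ${}^P\zeta\in Z(\br(PI))$ with $p\zeta=({}^P\zeta)p$ for all $p\in PI$. It depends only on $[P]$. Since $[\br(PI)]=[P][I][P]\m$, the two sides of each of the equalities
\[
 {}^P(\zeta\zeta')={}^P\zeta\,{}^P\zeta',\qquad {}^{P\ot Q}\zeta={}^P({}^Q\zeta),\qquad {}^J\zeta=1_J\zeta
\]
lie in the same component of $\cZ$, and the equalities hold by uniqueness. Write ${}^x\zeta={}^{P_x}\zeta$ and $1_x=1_{\cD_x}$. Then ${}^x({}^y\zeta)=1_x\,{}^{xy}\zeta$ and ${}^x1_y=1_x1_{xy}$, so the maps $\zeta\mapsto{}^x\zeta$ from $1_{x\m}\cZ$ to $1_x\cZ$ make $\cZ$ a unital partial $G$-module. We denote its partial cohomology groups~\cite{DK} by $H^n_\psi(G,\cZ)$. An $n$-cochain is a function with $c(x_1,\dots,x_n)\in Z(\cD_{x_1}\cD_{x_1x_2}\dots\cD_{x_1\dots x_n})$, and its coboundary is
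\begin{align*}
 \partial c(x_1,\dots,x_{n+1})={}&{}^{x_1}c(x_2,\dots,x_{n+1})\prod_{i=1}^nc(x_1,\dots,x_ix_{i+1},\dots,x_{n+1})^{(-1)^i}\\
 &\cdot c(x_1,\dots,x_n)^{(-1)^{n+1}}.
\end{align*}
A cochain is \emph{normalized} if its value is an idempotent whenever one of the arguments is $1$.

\begin{rem}\label{rem-norm}
If $c$ is a $2$-cochain and $\partial c$ is normalized, then $c$ differs from a normalized cochain by a coboundary.
\end{rem}
\noindent Indeed, evaluating $\partial c$ at $(1,1,x)$ and $(x,1,1)$, we get $c(1,x)=1_xc(1,1)$ and $c(x,1)={}^xc(1,1)$. So $c\,(\partial b)\m$ is normalized for $b(x)=1_xc(1,1)$.

\begin{thrm}\label{thrm-cohom}
Let $A$ be an inverse semigroup and $G$ a group. Each abstract kernel $\psi:G\to\PicS(A)$ determines a class $\operatorname{obs}(\psi)\in H^3_\psi(G,\cZ)$, which is trivial if and only if $\psi$ is realized by an extension. In this case $H^2_\psi(G,\cZ)$ acts freely and transitively on the set of equivalence classes of extensions realizing $\psi$. All these extensions are equivalent to crossed products $A*_\Theta G$ if $\psi(G)\subseteq\varsigma(A)$, and none of them is otherwise.
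\end{thrm}
\begin{proof}
By a \emph{product} on $U=\bigsqcup_{x\in G}P_x$ we mean a family of morphisms $P_x\ot P_y\to P_{xy}$, $p\ot q\mapsto pq$, which are the actions of $A$ when $x=1$ or $y=1$. Products exist, because $\psi(x)\psi(y)\le\psi(xy)$. For $p\in P_x$ one has
\begin{align}\label{eq-rules}
 (\zeta p)q=\zeta(pq),\qquad p(\zeta q)={}^x\zeta\,(pq),
\end{align}
whenever the left-hand sides are defined.

Fix a product. By Lemma~\ref{lem-aut} and~\eqref{eq-range} there is a unique $3$-cochain $\beta$ such that
\[
 p(qr)=\beta(x,y,z)\,(pq)r,\qquad p\in P_x,\ q\in P_y,\ r\in P_z.
\]
It is normalized, since the product is given by maps of bisets on tensor products. For $s\in P_t$ we compute in two ways, using~\eqref{eq-rules}:
\begin{align*}
 p(q(rs))&=\beta(x,y,zt)\beta(xy,z,t)\,((pq)r)s,\\
 p(q(rs))&={}^x\beta(y,z,t)\beta(x,yz,t)\beta(x,y,z)\,((pq)r)s.
\end{align*}
Both coefficients belong to $Z(\cD_x\cD_{xy}\cD_{xyz}\cD_{xyzt})$, so they coincide by Lemma~\ref{lem-aut}. Thus $\beta$ is a cocycle.

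By the same lemma the products on $U$ are exactly the operations
\begin{align}\label{eq-circ}
 p\circ q=c(x,y)\,pq,
\end{align}
where $c$ is a normalized $2$-cochain. By~\eqref{eq-rules} the cocycle of~\eqref{eq-circ} is $\beta\,\partial c$. Hence the class $\operatorname{obs}(\psi)$ of $\beta$ does not depend on the product. Nor does it depend on the $P_x$, since products can be transported along isomorphisms. By Remark~\ref{rem-norm} this class is trivial if and only if there is an associative product.

Every extension realizing $\psi$ is equivalent to $U$ with some associative product. Conversely, suppose that a product is associative, and let $p\in P_x$. By Corollary~\ref{cor-morph} and~\eqref{eq-range} we have $P_xP_{x\m}=\cD_x$, so $pp^*=p'q$ with $p'\in P_x$ and $q\in P_{x\m}$. Then
\[
 p=(pp^*)(pp^*)p=(pp^*)p'qp=p\,\bigl((p^*p')q\bigr)\,p.
\]
Thus $U$ is regular, and it is an extension realizing $\psi$.

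Assume now that the fixed product is associative. Then~\eqref{eq-circ} is associative exactly when $c$ is a cocycle. By Lemma~\ref{lem-aut} an equivalence from $(U,\circ)$ to $U$ must have the form $p\mapsto b(x)p$, $p\in P_x$, for a $1$-cochain $b$ with $b(1)=1_A$. By~\eqref{eq-rules} such a map is multiplicative if and only if $b(xy)c(x,y)=b(x)\,{}^xb(y)$, that is, $c=\partial b$. Moreover, $c=\partial b$ forces $b(1)=c(1,1)=1_A$. As each cohomology class contains a normalized cocycle by Remark~\ref{rem-norm}, formula~\eqref{eq-circ} defines a free and transitive action of $H^2_\psi(G,\cZ)$. The last assertion is Theorem~\ref{thrm-crossed}.
\end{proof}

If $A$ is commutative, then a kernel with values in $\varsigma(A)$ is a partial action of $G$ on $A$, and it is realized by the crossed product with trivial twisting. Other kernels may be obstructed.

\begin{exm}\label{exm-obs}
Let $A$ be the commutative semilattice of groups over $\{e,f,o\}$, where $ef=o$, in which $A_e=\langle a\rangle$ and $A_o=\langle g\rangle$ have order $4$, the group $A_f$ is trivial, and $oa=g^2$. Let $W\supseteq A$ be the semilattice of groups whose components at $e$, $f$, $o$ are
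\[
 \langle a\rangle\rtimes\langle u\rangle,\qquad\langle v\rangle,\qquad\langle g\rangle\times\langle t\rangle.
\]
Here $u,v,t$ have infinite order, $uau\m=a\m$, $ou=gt$ and $ov=t$. Sending $u,v,t$ to $1\in\mathbb Z$, we make $W$ an extension of $A$ by $\mathbb Z$. Let $P$ be its component containing $u$. The elements $au^2$, $v^2$, $t^2$ centralize $A$, and $o(au^2)=ov^2=t^2$. Multiplication by them is therefore an isomorphism of bisets from $A$ onto $PP\cong P\ot P$. So $\psi(x)=[P]$ defines an abstract kernel of $C_2=\{1,x\}$.

Suppose that $U=A\sqcup P$ realizes $\psi$, and denote its multiplication by $\circ$. Then $u\circ u\in A_e$ commutes with $u$, so it equals $e$ or $a^2$. Hence $(ou)\circ(ou)=o$. Also $v\circ v=f$, so $(ov)\circ(ov)=o$. But $ou=g(ov)$, and $g$ commutes with $ov$. It follows that $g^2=o$, a contradiction. Thus $\operatorname{obs}(\psi)$ is non-trivial.
\end{exm}

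\section{Order-preserving transversals}\label{sec-transv}

Corollary~\ref{cor-A-itself} tells for which $A$ no enlargement is needed. We conclude with the corresponding question for the quotient $S$.

An \emph{extension by an inverse semigroup $S$}~\cite{Lausch} is an idempotent-separating epimorphism of inverse semigroups $\pi:U\to S$. Its kernel $\pi\m(E(S))$ is a semilattice of groups. A \emph{transversal} is a map $\rho:S\to U$ with $\pi\rho=\id_S$ and $\rho(E(S))\subseteq E(U)$. Denote by $\sigma$ the minimum group congruence on $S$, so that $(s,t)\in\sigma$ if and only if $s$ and $t$ have a common lower bound. The semigroup $S$ is \emph{$E$-unitary} if every element above an idempotent is an idempotent. In this case $E(S)$ is a $\sigma$-class, and $\sigma$-related elements $s,t$ with $ss\m=tt\m$ are equal~\cite[Corollary 6.2]{DK2}.

The construction in the next proof combines the abelian extension of W.~Gasch\"utz~\cite{Ga} with the use of Cayley graphs as in~\cite{MM}.

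\begin{thrm}\label{thrm-F}
For an inverse semigroup $S$ the following are equivalent:
\begin{enumerate}
 \item every extension by $S$ has an order-preserving transversal;
 \item $S$ is $E$-unitary, and every $\sigma$-class other than $E(S)$ has a greatest element.
\end{enumerate}
If $S$ is $E$-unitary and (ii) fails, then for each prime $p$ there is an extension by $S$ with no order-preserving transversal, whose kernel is a semilattice of elementary abelian $p$-groups. It can be chosen finite if $S$ is finite.
\end{thrm}
\begin{proof}
That (ii) implies (i) is the argument of~\cite[Proposition 3.26]{DK2}. The map $\rho$ is prescribed on $E(S)$. On any other $\sigma$-class one puts $\rho(s)=\rho(ss\m)u$, where $u$ is a fixed preimage of the greatest element of the class.

Assume (i). By McAlister's covering theorem (see~\cite{Lawson}) there is an extension $U\to S$ in which $U$ is $E$-unitary. Let $\rho$ be its order-preserving transversal. If $e\le s$ with $e\in E(S)$, then $\rho(e)\le\rho(s)$, so $\rho(s)$ is an idempotent, and so is $s$. Thus $S$ is $E$-unitary.

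It remains to construct, for an $E$-unitary $S$, an extension of the stated kind, such that the existence of an order-preserving transversal for it implies (ii). Let $\kappa:S\to G=S/\sigma$ be the natural map. Consider the graph with the vertex set $G$ which has an edge $[g,t]$ from $g$ to $g\kappa(t)$ for all $g\in G$ and $t\in S$. Let $M$ be the $\mathbb F_p$-space with the edges as a basis, on which $G$ acts by left translations. Let $d:M\to\mathbb F_pG$ be the boundary map $d[g,t]=g\kappa(t)-g$. Define $U$ to be the inverse subsemigroup of $S\times(M\rtimes G)$ generated by the elements
\[
 (t,[1,t],\kappa(t)),\qquad t\in S.
\]
Each element of $U$ has the form $(s,c,\kappa(s))$ with $dc=\kappa(s)-1$. The projection $U\to S$ is an idempotent-separating epimorphism whose kernel embeds into $E(S)\times M$, and $U$ is finite if $S$ is.

For $e\in E(S)$ put $R_e=\{r\in S\mid rr\m=e\}$, and recall that $\kappa$ is injective on $R_e$. Say that an edge $[g,t]$ \emph{lies over $e$} if there are $r,r'\in R_e$ with $\kappa(r)=g$, $rt=r'$ and $r't\m=r$. We claim that for $(s,c,\kappa(s))\in U$ all the edges occurring in $c$ lie over $e=ss\m$. Write this element as a product of generators and their inverses, so that $s=s_1\dots s_n$ with $s_i=t_i^{\pm1}$. Put $r_i=es_1\dots s_i$ for $0\le i\le n$. Then $r_i\in R_e$, $r_{i-1}s_i=r_i$ and $r_is_i\m=r_{i-1}$. The contribution of the $i$-th factor to $c$ is $[\kappa(r_{i-1}),t_i]$ if its exponent is $1$, and $-[\kappa(r_i),t_i]$ if its exponent is $-1$. In both cases the edge lies over $e$, which proves the claim.

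Let $\rho$ be an order-preserving transversal and $1\ne x\in G$. Comparable elements of $U$ have the same coordinate in $M$, and any two elements of $\kappa\m(x)$ have a common lower bound. So there is one $c\in M$ with $\rho(s)=(s,c,x)$ for all $s\in\kappa\m(x)$. The coefficients of $dc=x-1$ sum to zero on each connected component of the subgraph formed by the edges occurring in $c$. Hence this subgraph contains an unoriented path from $1$ to $x$. Let $m\in S$ be the product of the labels $t$ along this path, where a label is inverted if the edge is traversed backwards. Then $\kappa(m)=x$.

Take $s\in\kappa\m(x)$ and $e=ss\m$. All the edges of the path lie over $e$. Starting from $e\in R_e$ and using at each vertex that $\kappa$ is injective on $R_e$, we see that the successive products of $e$ with the labels stay in $R_e$. Thus $em\in R_e$ and $\kappa(em)=\kappa(s)$, so $s=em\le m$. Therefore $m$ is the greatest element of $\kappa\m(x)$.
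\end{proof}

\end{document}
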